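\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathcal B}
\def\cO{\mathcal O}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\Uf{U^-_{\mathrm{full}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Totally nonnegative Hessenberg and Lusztig varieties]{Totally nonnegative parts of regular\\ Hessenberg and Lusztig varieties}
\author{Claude}
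\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lusztig variety $Y_w(g)$ consists of the flags $p$ whose position relative to $gp$ is at most $w$. In Lie type A these varieties include all regular Hessenberg varieties, and in particular the Peterson variety, whose totally nonnegative part is a cube by a theorem of Abe and Zeng. We define $Y_w(g)_{\ge0}$ by asking that the pair $(p,gp)$ be totally nonnegative, and we determine its topology for every $w$ in every Lie type. For a class of regular elements $g$ which includes regular unipotent ones, it is a closed ball, homeomorphic as a stratified space to the totally nonnegative Schubert variety of $w$. For $g$ in an open chamber of the positive torus, it is a regular CW complex built from the permutohedron and the Bruhat order, and it is a closed ball when $w$ has full support. The main step uses a convexity property of the Toda lattice.
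\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected complex semisimple group with flag variety $\B$. Lusztig (\cite{Lu}) defined the totally nonnegative parts of $G$ and $\B$, and such spaces have since been found to resemble polytopes. Hersh (\cite{He}) proved the conjecture of Fomin and Shapiro (\cite{FS}) that the link of the identity in the totally nonnegative unipotent group is a regular CW ball. Galashin--Karp--Lam (\cite{GKL}) proved the same for $\B_{\ge0}$. Bao--He (\cite{BH}) proved it for the totally nonnegative part $(\B\times\B)_{\ge0}$ of the double flag variety, which was introduced by Webster--Yakimov (\cite{WY}).

The Peterson variety gives an example of a different kind, since it is cut out of $\B$ by the action of a regular nilpotent element. Rietsch (\cite{Ri03,Ri06}) studied its totally nonnegative part through quantum cohomology and mirror symmetry, and she conjectured that it is a cube. Abe--Zeng (\cite{AZ}) proved this in type A. Abe--Gui--Zeng (\cite{AGZ}) proved it in all types, where the relevant parametrization is due to Lam--Rietsch (\cite{LR}).

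In type A, the Peterson variety is one of the smallest members of a large family. For $g\in G$ and an element $w$ of the Weyl group $W$, the \textbf{Lusztig variety} is
\[
Y_w(g)\coloneqq\{p\in\B\mid \pos(p,gp)\le w\},
\]
where $\pos$ denotes relative position. Every regular Hessenberg variety of type A is of this form. See \cite{AN,BHL,KSS} for recent work on these varieties. It is natural to ask for a theory of total positivity which covers the whole family.

The intersection $Y_w(g)\cap\B_{\ge0}$ is badly stratified: already for $SL_4$, the closure of a Richardson stratum need not be a union of strata (Example~\ref{ex:naive}). However, $Y_w(g)$ is by definition an intersection in $\B\times\B$, namely that of the graph of $g$ with a $G$-orbit closure. We therefore set
\[
Y_w(g)_{\ge0}\coloneqq\{p\in Y_w(g)\mid (p,gp)\in(\B\times\B)_{\ge0}\}.
\]
For the Peterson variety of type A, this is the space of Rietsch (Corollary~\ref{cor:hess}). We prove the following two theorems, whose notation is explained in Section~2.

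\begin{thmA}
Let $A=f+\lambda$, where $\lambda\in\mathfrak t(\R)$ and $\alpha_i(\lambda)\le0$ for all $i$. Let $g\in \Uf T_{>0}$ satisfy $\Ad_gA=A$; for instance, $g=\exp A$. Then there is a homeomorphism
\[
Y_{w_0}(g)_{\ge0}\longrightarrow\B_{\ge0}
\]
which maps $Y_w(g)_{\ge0}$ onto the totally nonnegative Schubert variety $X_{w,\ge0}$ for all $w\in W$. Each $Y_w(g)_{\ge0}$ is a closed ball of dimension $\ell(w)$. It is a regular CW complex whose cells are obtained by fixing $\pos(p,gp)$ and specifying whether $p$ is opposite to the base flag.
\end{thmA}

\begin{thmB}
Let $t\in T_{>0}$ satisfy $\alpha_i(t)<1$ for all $i$. Then $Y_w(t)_{\ge0}$ is a regular CW complex. It has one cell of dimension $\ell(v)$ for each pair $(\pi W_{\supp v},v)$ with $\pi\in W$ and $v\le w$, and the closure order is given by inclusion of cosets together with the Bruhat order. If $w$ has full support, then $Y_w(t)_{\ge0}$ is a closed ball of dimension $\ell(w)$.
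\end{thmB}

The elements in Theorem A represent all regular conjugacy classes whose semisimple part is conjugate into $T_{>0}$. In particular, every regular Hessenberg variety of type A with real eigenvalues acquires a totally nonnegative part which is a ball of full dimension. The two theorems are related by a quotient: $W$ acts on $Y_w(t)_{\ge0}$, and the orbit space is homeomorphic to $Y_w(g)_{\ge0}$ (Corollary~\ref{cor:quot}).

We point out two limits of these results. We do not determine the topology of the larger set $Y_w(g)\cap\B_{\ge0}$. Also, for the Peterson variety the cells of Theorem A are unions of faces of Rietsch's cube, so the theorem recovers the ball but not the finer cell structure of \cite{AZ}.

Both proofs use the Lang map $\Lambda$, which sends $p$ to the unipotent element that moves $p$ to $gp$ in a given affine chart. For $t\in T$ regular, $\Lambda$ is an isomorphism on each chart, and only its effect on positivity has to be found. In Theorem A, the map $\Lambda$ is in general ramified at the fixed flag of $g$, and we show that it is nevertheless a local homeomorphism on the nonnegative part. This is a local analogue, for all $w$, of Rietsch's parametrization by quantum parameters. It follows from the fact that two positive solutions of the Toda lattice cannot move apart. We then spread the local information along the flow $\exp(sA)$. For $\lambda=0$ this is the flow by which Rietsch (\cite{Ri06}) proved contractibility, and the use of flows to produce cones follows \cite{GKL}.

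Section 2 fixes notation, and Section 3 treats nonnegative pairs of flags. Theorem B is proved in Section 4. Sections 5 and 6 contain the study of the centralizer of $g$, the Toda estimate and the local theorem on $\Lambda$. Theorem A is proved in Section 7, and Section 8 applies it to Hessenberg varieties.

\section{Notations}
Fix a pinning $(T,B^\pm,x_i,y_i)_{i\in I}$ of $G$, with $x_i(c)=\exp(ce_i)$, $y_i(c)=\exp(cf_i)$ and $h_i=[e_i,f_i]$. We put $r=|I|$, $\mathfrak t=\operatorname{Lie}T$, $\mathfrak b^\pm=\operatorname{Lie}B^\pm$ and $f=\sum_if_i$. The unipotent radicals of $B^\pm$ are $U^\pm$, and $\alpha_i,\varpi_i$ are the simple roots and the fundamental weights. The identity components of $T(\R)$ and $B^-(\R)$ are $T_{>0}$ and $B^-_\circ=T_{>0}U^-(\R)$.

We lift $w\in W$ to $\dot w\in G$ along a reduced word, using $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. The set of indices in such a word is $\supp w$. Let $w_0$ be the longest element, and let $N=\ell(w_0)$. For $K\subseteq I$, we have the parabolic subgroup $W_K$, the Levi subgroup $L_K$, and its simply connected derived group $G_K$.

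Let $\B=G/B^+$, with base flag $p_0=B^+$ and opposite flag $p_\infty=\dot w_0p_0$. We write $\pos(p,p')=w$ if $(p,p')\in G\cdot(p_0,\dot wp_0)$. The flags opposite to $p_0$ form the open set $\cO=U^+p_\infty$.

For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, the products $y_{i_1}(c_1)\cdots y_{i_\ell}(c_\ell)$ with all $c_k>0$ form a cell $U^-(w)\cong\R_{>0}^\ell$. The cell $U^+(w)$ is defined in the same way. We set
\[
U^\pm(\le w)=\bigsqcup_{v\le w}U^\pm(v),\qquad U^\pm_{\ge0}=U^\pm(\le w_0),\qquad U^\pm_{>0}=U^\pm(w_0).
\]
Let $\chi_i\colon U^\pm\to\C$ be the homomorphism sending $x_j(c)$, or $y_j(c)$, to $\delta_{ij}c$, and let $\chi=\sum_i\chi_i$. The function $\chi$ is proper on $U^\pm_{\ge0}$. The support of $u\in U^\pm(w)$ is $\{i\mid\chi_i(u)>0\}=\supp w$. We denote by $\Uf$ the set of elements of $U^-_{\ge0}$ with support $I$.

We use the following facts from \cite[Sections 2, 4 and 8]{Lu}.
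\begin{itemize}
\item[(L1)] $U^\pm(w)=U^\pm_{\ge0}\cap B^\mp\dot wB^\mp$, and its closure is $U^\pm(\le w)$. The set $U^\pm_{>0}$ is open in $U^\pm(\R)$. The cells multiply by the Demazure product. In particular, a product of $N$ elements of full support lies in $U^\pm_{>0}$.
\item[(L2)] $U^-(v)T_{>0}U^+(w)=U^+(w)T_{>0}U^-(v)$. This comes from the commutation of $y_i$ with $x_j$ for $i\ne j$ and from
\[
y_i(b)x_i(c)=x_i(c/d)\,\alpha_i^\vee(d)^{-1}y_i(b/d),\qquad d=1+bc.
\]
The union of these sets is a monoid $G_{\ge0}$, and the set $G_{>0}$ given by $v=w=w_0$ is an ideal in it.
\item[(L3)] The set $\B_{>0}\coloneqq U^-_{>0}p_0$ equals $U^+_{>0}p_\infty$. It is a connected component of the real locus of $U^-p_0\cap\cO$.
\end{itemize}
The closure of $\B_{>0}$ is $\B_{\ge0}$, and both are stable under $G_{\ge0}$. We put $X_{w,\ge0}=\overline{B^+\dot wp_0}\cap\B_{\ge0}$.

Let $\Lk=\{u\in U^-_{\ge0}\mid\chi(u)=1\}$ and $\Lk_w=\Lk\cap U^-(\le w)$. Conjugation by the one-parameter subgroup of $T_{>0}$ on which all $\alpha_i$ agree identifies $U^-(\le w)$ with the open cone over $\Lk_w$.

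\begin{theorem}[Hersh \cite{He}]\label{thm:hersh}
The sets $\Lk\cap U^-(w)$ for $w\ne e$ are the cells of a regular CW structure on $\Lk$. In particular, $\Lk_w$ is a closed ball of dimension $\ell(w)-1$ with interior $\Lk\cap U^-(w)$.
\end{theorem}

We also need two standard topological facts. First, a finite regular CW complex is homeomorphic to the order complex of its poset of cells. Hence an isomorphism of such posets is induced by a cell-preserving homeomorphism (\cite{Bj}). The second is the following.

\begin{lemma}\label{lem:ball}
A compact topological manifold with boundary whose interior is homeomorphic to $\R^m$ is a closed $m$-ball.
\end{lemma}

Indeed, a collar shows that the boundary is a homotopy sphere. It is a sphere by the generalized Poincar\'e conjecture, and the generalized Schoenflies theorem applies to a parallel copy of it in the interior.

\section{Nonnegative pairs of flags}
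Here we describe $(\B\times\B)_{\ge0}$ in affine charts. Following \cite{WY,BH}, it is the closure of the set of \textbf{positive pairs} $(up_0,uu'p_0)$, where $u,u'\in U^-_{>0}$. We write $p\preceq p'$ when $(p,p')$ lies in this closure. By (L2) and (L3), the set of positive pairs is equal to
\begin{equation}\label{eq:pairs}
G_{>0}\cdot(p_0,p_\infty)=\{(a'xp_\infty,\,a'p_\infty)\mid a',x\in U^+_{>0}\}.
\end{equation}
This is a case of the dihedral symmetry of positive configurations (\cite{FG}). It shows that $G_{\ge0}$ preserves $\preceq$. Note also that $p_0\preceq p$ for all $p\in\B_{\ge0}$.

\begin{lemma}\label{lem:pairs}
Let $v,v'\in U^-$, $a\in U^+$ and $\pi\in W$.
\begin{enumerate}
\item $vp_0\preceq v'p_0$ if and only if $v$ and $v^{-1}v'$ lie in $U^-_{\ge0}$.
\item $ap_\infty\preceq p'$ if and only if $p'=a'p_\infty$ and $a=a'x$ for some $a',x\in U^+_{\ge0}$. In this case $\chi(a')\le\chi(a)$.
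\item $\dot\pi^{-1}U^-_{>0}\subseteq U^-T_{>0}U^+_{\ge0}$. In particular, $\B_{>0}\subseteq\dot\pi U^-p_0$.
\item If $\dot\pi vp_0\preceq\dot\pi v'p_0$, then $v^{-1}v'\in U^-_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from (L1). Claim (2) follows from \eqref{eq:pairs}, since $\chi$ is additive and is proper on $U^+_{\ge0}$.

For (3), we show by induction on $\ell(\pi)$ that $\dot\pi^{-1}U^-(\pi)U^-_{\ge0}\subseteq U^-T_{>0}U^+_{\ge0}$. Let $\pi=s_i\pi'>\pi'$, $c>0$ and $u\in U^-(\pi')U^-_{\ge0}$. A computation in $SL_2$ gives
\[
\dot\pi^{-1}y_i(c)u=\big(\dot\pi'^{-1}y_i(-c^{-1})\dot\pi'\big)\cdot\dot\pi'^{-1}\cdot\alpha_i^\vee(c)x_i(c^{-1})u .
\]
The first factor is in $U^-$. The last is in $U^-(\pi')U^-_{\ge0}T_{>0}U^+_{\ge0}$ by (L2), so the induction hypothesis applies.

For (4), let $k\in G_{>0}$. By (3) we have $\dot\pi^{-1}k\in vT_{>0}U^+_{>0}$ for some $v\in U^-$. Then $kp_0=\dot\pi vp_0$, and $kp_\infty\in\dot\pi vU^-_{>0}p_0$ by (L3). This proves (4) for positive pairs, and the general case follows by continuity.
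\end{proof}

\begin{lemma}\label{lem:local}
Let $(b_s)_{0\le s\le1}$ be a path in $B^-_\circ$ with $b_0=1$, and suppose that $b_sp\in\cO$ for all $s$. If $p$ lies in $\B_{>0}$ (resp.\ $\B_{\ge0}$), then so does $b_1p$. Consequently, for a compact set $C\subseteq B^-_\circ$, we have $Cp\subseteq\B_{>0}$ whenever $p\in\B_{>0}$ is close enough to $p_\infty$.
\end{lemma}

\begin{proof}
The case of $\B_{>0}$ follows from (L3), because $B^-$ preserves $U^-p_0$. The hypothesis on $p$ is open, so the case of $\B_{\ge0}$ follows by approximation. For the last claim, enlarge $C$ to a compact path-connected set containing $1$, and use that $B^-$ fixes $p_\infty$.
\end{proof}

\begin{definition}
For $g\in G_{\ge0}$, we set $Y(g)_{\ge0}=\{p\in\B\mid p\preceq gp\}$ and $Y_w(g)_{\ge0}=Y_w(g)\cap Y(g)_{\ge0}$. These are compact sets. We call $\pos(p,gp)$ the \textbf{type} of $p$, and we call $p$ \textbf{full} if its type has support $I$.
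\end{definition}

\begin{example}
Let $G=SL_3$ and $g=1+f$. For $v\in U^-$ we have $v^{-1}gv=1+f+(v_{21}-v_{32})E_{31}$. Hence $vp_0\in Y(g)_{\ge0}$ if and only if $v\in U^-_{\ge0}$ and $0\le v_{21}-v_{32}\le1$. The wall $v_{21}=v_{32}$ consists of the totally nonnegative Toeplitz matrices.
\end{example}

\section{Elements of the torus}
This section proves Theorem B. Fix $t\in T_{>0}$ with $\alpha_i(t)<1$ for all $i$.

\subsection{Lang maps on the charts}
For $\pi\in W$, put $t_\pi=\dot\pi^{-1}t\dot\pi$ and define
\[
\Lambda_\pi\colon\dot\pi U^-p_0\to U^-\quad;\quad\dot\pi vp_0\mapsto v^{-1}t_\pi vt_\pi^{-1}.
\]
No root takes the value $1$ on $t_\pi$. Induction on the height of roots therefore gives the well-known fact that $\Lambda_\pi$ is an isomorphism of varieties over $\R$. The type of $p$ is $w$ exactly when $\Lambda_\pi(p)\in B^+\dot wB^+$.

\begin{proposition}\label{prop:charts}
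For each $\pi\in W$, the map $\Lambda_\pi$ sends $Y(t)_{\ge0}\cap\dot\pi U^-p_0$ onto $U^-_{\ge0}$. Every full point of $Y(t)_{\ge0}$ lies in $\B_{>0}$.
\end{proposition}

\begin{proof}
The image is a closed subset of $U^-_{\ge0}$ by Lemma~\ref{lem:pairs}(4).

First let $\pi=e$ and $u\in U^-_{\ge0}$. The elements $t^{-k}ut^k$ tend to $1$ exponentially fast, so the limit
\[
v=\lim_{k\to\infty}(t^{-k}ut^k)\cdots(t^{-2}ut^2)(t^{-1}ut)
\]
exists in $U^-_{\ge0}$. It satisfies $tvt^{-1}=vu$. Thus $\Lambda_e^{-1}(u)=vp_0$ lies in $Y(t)_{\ge0}$. If $u\in\Uf$, then $v\in U^-_{>0}$ by (L1).

Now let $\pi$ be arbitrary. By Lemma~\ref{lem:pairs}(3) and (4), the map $\theta=\Lambda_\pi\Lambda_e^{-1}$ is defined on $\Uf$ and sends each cell $U^-(w)\subseteq\Uf$ into itself. It carries $T_{>0}$-orbits onto $T_{>0}$-orbits. The quotient $\Uf/T_{>0}$ is the compact set $\{u\in U^-_{\ge0}\mid\chi_i(u)=1\ (i\in I)\}$, so $\theta(\Uf)$ is closed in $\Uf$. Hence $\theta(U^-_{>0})$ is closed in $U^-_{>0}$. It is also open, since $\theta$ is a local isomorphism. It follows that $\theta(U^-_{>0})=U^-_{>0}$, and the first claim follows by taking closures. We also obtain $\theta(\Uf)=\Uf$, that is, $\Lambda_\pi^{-1}(\Uf)=\Lambda_e^{-1}(\Uf)\subseteq\B_{>0}$. The charts cover $\B$, so this gives the second claim.
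\end{proof}

\subsection{A proof of Theorem B}
Suppose first that $\supp w=I$. By Theorem~\ref{thm:hersh}, $U^-(\le w)$ is homeomorphic to a closed half-space with interior $U^-(w)$. By Proposition~\ref{prop:charts}, $Y_w(t)_{\ge0}$ is then a compact manifold with boundary, and its interior is the set of points of type $w$. These points lie in every chart. So the interior equals $\Lambda_\pi^{-1}(U^-(w))\cong\R^{\ell(w)}$ for every $\pi$, and $Y_w(t)_{\ge0}$ is a closed ball by Lemma~\ref{lem:ball}.

Next let $v\in W$ be arbitrary. Put $K=\supp v$, and let $\pi$ be minimal in $\pi W_K$. Then $\alpha_k(t_\pi)<1$ for $k\in K$. Thus $t_\pi$ acts on the flag variety $G_Kp_0$ of $G_K$ as an element $t'\in G_K$ satisfying our hypothesis. Let $D\subseteq G_Kp_0$ be the set $Y_v(t')_{\ge0}$ for the group $G_K$, which is a closed ball by the first case.

For $\sigma\in W_K$, the lift of $\pi\sigma$ is $\dot\pi\dot\sigma$, and the Lang map of $t_{\pi\sigma}$ restricts to a bijection of $U^-\cap G_K$. Proposition~\ref{prop:charts} for $G_K$ therefore gives
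\[
\dot\pi D=\bigcup_{\sigma\in W_K}\Lambda_{\pi\sigma}^{-1}\big(U^-(\le v)\big),\qquad
\dot\pi\operatorname{Int}D=\Lambda_{\pi\sigma}^{-1}\big(U^-(v)\big)\quad(\sigma\in W_K).
\]
So $C(\pi'W_K,v)\coloneqq\Lambda_{\pi'}^{-1}(U^-(v))$ depends only on $v$ and the coset of $\pi'$. For different cosets, these cells lie in the disjoint sets $\dot\pi G_Kp_0$. By Proposition~\ref{prop:charts}, the cells with $v\le w$ partition $Y_w(t)_{\ge0}$. The displayed equalities show that each cell is the interior of a closed ball, and that this ball is the union of the cells specified in Theorem B. \qed

\begin{example}
For $G=SL_3$, the ball $Y_{w_0}(t)_{\ge0}$ has six vertices, six edges, two hexagons and one $3$-cell. The hexagons are the nonnegative parts of the toric surfaces $Y_{s_1s_2}(t)$ and $Y_{s_2s_1}(t)$.
\end{example}

\section{Regular elements and their centralizers}
In Sections 5--7, we fix $A=f+\lambda$ and $g=ut$ as in Theorem A, with $u\in\Uf$ and $t\in T_{>0}$. The coefficient of $f_i$ in $\Ad_gA=A$ gives $\alpha_i(t)^{-1}=1-\chi_i(u)\alpha_i(\lambda)$. Hence $\alpha_i(t)\le1$.

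Put $\varphi_s=\exp(sA)$. For $s>0$, the Lie product formula shows that $\varphi_s\in U^-_{\ge0}T_{>0}$, and a rank one computation shows that its first factor has full support. Since $\varphi_s=(\varphi_{s/N})^N$, we have $\varphi_s\in U^-_{>0}T_{>0}$. The maps $\varphi_s$ for $s\ge0$ preserve $Y(g)_{\ge0}$ and preserve types. We also set
\[
S=\{\kappa\in U^-\mid\chi_i(\kappa)=\chi_i(u)\ (i\in I)\},\qquad\K=S\cap U^-_{\ge0}.
\]
Here $S$ is an affine space and $\K$ is compact. If $\supp w=I$, then $\K_w=\K\cap U^-(w)$ is a product of open simplices, so that $\K_w\cong\R^{\ell(w)-r}$.

\subsection{The attracting flag}

\begin{lemma}\label{lem:attract}
\begin{enumerate}
\item Let $p=ap_\infty\in Y(g)_{\ge0}$ with $a\in U^+$. Write $gp=a'p_\infty$ and $a=a'x$ as in Lemma~\ref{lem:pairs}(2). Then $a$ and $x$ have the same support. If $p$ is full, then $p\in\B_{>0}$.
\item As $n\to\infty$, we have $(\kappa t)^np\to p_\infty$ uniformly for $\kappa\in\K$ and $p\in\B_{\ge0}$. Likewise $\varphi_sp\to p_\infty$ uniformly as $s\to\infty$.
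\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_i$ be a lowest weight vector of the irreducible module with lowest weight $-\varpi_i$. For $\kappa\in\K$, the eigenvalues of $\kappa t$ on this module are at most $\varpi_i(t)^{-1}$. Let $a\in U^+_{\ge0}$. By (L2), we can write
\[
\kappa ta\in a'\cdot t\prod_j\alpha_j^\vee(d_j)^{-1}\cdot U^-,
\]
where $a'\in U^+_{\ge0}$, and where $d_j>1$ whenever $\chi_j(a)>0$. Then $\kappa t\cdot ap_\infty=a'p_\infty$ and $\kappa t\cdot a\eta_i=d_i\varpi_i(t)^{-1}a'\eta_i$. The bound on the eigenvalues gives
\begin{equation}\label{eq:eigen}
a'\eta_i=a\eta_i\ \Longrightarrow\ \chi_i(a)=0.
\end{equation}

(1) We have $\chi_i(x)\le\chi_i(a)$. If $\chi_i(x)=0$, then $x\eta_i=\eta_i$, and so $\chi_i(a)=0$ by \eqref{eq:eigen}. Next, $p$ is full exactly when $x$ has full support. In that case $gp,\dots,g^{N-1}p$ are full as well. Thus $a$ is an element of $U^+_{\ge0}$ times $N$ factors of full support, and $a\in U^+_{>0}$.

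(2) For $n\ge N$, write $(\kappa t)^np_0=a_np_\infty$ with $a_n\in U^+_{>0}$. From $p_0\preceq\kappa tp_0$ we get $a_n=a_{n+1}x_n$ with $x_n\in U^+_{\ge0}$. So $\chi(a_n)$ is nonincreasing, and $x_n\to1$. If $a$ is a limit point of $(a_n)$, then $\kappa t$ fixes $ap_\infty$, and $a=1$ by \eqref{eq:eigen}. Hence $\chi(a_n)\to0$, uniformly on $\K$ by Dini's theorem. Since $(\kappa t)^np_0\preceq(\kappa t)^np$, the first claim follows from Lemma~\ref{lem:pairs}(2). The second follows from the case $g=\varphi_1$, because the sets $\varphi_s\B_{\ge0}$ decrease with $s$.
\end{proof}

\subsection{Coordinates on the full points}
Let $Z$ be the centralizer of $g$ in $G$, and let $Z_\circ=Z\cap B^-_\circ$.

\begin{lemma}\label{lem:section}
The group $Z$ is contained in $B^-$ and fixes $A$, and $Z_\circ\cong\R^r$ as a Lie group. There is a morphism $v\colon S\to B^-$ such that
\[
v(\kappa)^{-1}gv(\kappa)=\kappa t\quad(\kappa\in S),\qquad v(\K)\subseteq U^-_{>0}T_{>0}.
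\]
\end{lemma}

\begin{proof}
Let $J=\{j\mid\alpha_j(t)=1\}$, so that the centralizer of $t$ is $L_J$. By the Jordan decomposition, $g$ is conjugate under $U^-(\R)$ to $u_Jt$ with $u_J\in U^-\cap L_J$. For $j\in J$ we have $\chi_j(u_J)=\chi_j(u)\ne0$, so $u_J$ is regular unipotent in $L_J$. Its centralizer in $L_J$ is the product of the center of $L_J$ and a commutative subgroup of $U^-\cap L_J$ of dimension $|J|$ (\cite{Ko63,St}). Thus $Z\subseteq B^-$ is commutative and $Z_\circ\cong\R^r$. As $Z$ contains all $\varphi_s$, it fixes $A$.

The $U^-$-conjugacy class of $g$ is closed, being an orbit of a unipotent group, and it has dimension $N-|J|$. It is therefore the whole set $\{u't\mid u'\in U^-,\ \chi_j(u')=\chi_j(u)\ (j\in J)\}$, which contains $St$. The orbit map of a real unipotent group has a polynomial section over $\R$. So there is a real morphism $v_0\colon S\to U^-$ with $v_0(\kappa)^{-1}gv_0(\kappa)=\kappa t$. Put
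\[
v(\kappa)=g^nv_0(\kappa)=v_0(\kappa)(\kappa t)^n.
\]
For large $n$, Lemmas~\ref{lem:local} and~\ref{lem:attract}(2) give $v(\kappa)p_0\in\B_{>0}$ for all $\kappa\in\K$.
\end{proof}

Let $E$ be the set of flags $v'p_0$ with $v'\in U^-(\R)$ and $v'^{-1}gv'\in\Uf\,t$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item If $\kappa,\kappa'\in S$ and $v(\kappa')p_0\in Zv(\kappa)p_0$, then $\kappa=\kappa'$.
\item The map $(z,\kappa)\mapsto zv(\kappa)p_0$ is a homeomorphism $Z_\circ\times\K\to E$. The points of type $w$ correspond to $Z_\circ\times\K_w$.
\item The set of full points of $Y(g)_{\ge0}$ is $E\cap\B_{\ge0}$.
\item As $p=zv(\kappa)p_0\in E\cap\B_{\ge0}$ tends to $p_\infty$, the flag $zp_0$ tends to $p_\infty$ and eventually lies in $\B_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Z\subseteq B^-$, we have $v(\kappa')=zv(\kappa)\tau$ with $z\in Z$ and $\tau\in T$. Then $\kappa'=\tau^{-1}\kappa\tau$. Comparing the values of $\chi_i$ shows that $\tau$ is central.

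(2) Injectivity follows from the proof of (1), since $T_{>0}$ has no nontrivial central element. Suppose that $v'^{-1}gv'=u't$ with $u'\in\Uf$. There is a unique $\tau\in T_{>0}$ with $\kappa\coloneqq\tau^{-1}u'\tau\in\K$, and then $z\coloneqq v'\tau v(\kappa)^{-1}$ lies in $Z_\circ$. This defines a continuous inverse.

(3) Let $p\in Y(g)_{\ge0}$ be full. As $g^Np_0\preceq g^Np$, we have $g^Np\in\cO$. Thus $g^Np\in\B_{>0}$ by Lemma~\ref{lem:attract}(1), and so $p\in U^-p_0$. The claim now follows from Lemma~\ref{lem:pairs}(1).

(4) By Lemmas~\ref{lem:local} and~\ref{lem:attract}(2), we can fix $m$ with $v(\kappa)^{-1}g^mp_0\in\B_{>0}$ for all $\kappa\in\K$. Since $p\in\B_{\ge0}$, the element $zv(\kappa)$ lies in $U^-_{\ge0}T_{>0}$. Applying it to $p_0\preceq v(\kappa)^{-1}g^mp_0$, we obtain $p\preceq g^mzp_0\in\B_{>0}$. So $g^mzp_0\to p_\infty$ by Lemma~\ref{lem:pairs}(2). Now apply Lemma~\ref{lem:local} with $C=\{g^{-m}\}$.
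\end{proof}

\section{The Lang map near the fixed flag}
The goal of this section is to identify a neighborhood of $p_\infty$ in $Y(g)_{\ge0}$ with a neighborhood of $1$ in $U^-_{\ge0}$. We use the Killing form $(\ ,\ )$ to measure lengths in $\mathfrak t(\R)$, and affine coordinates to measure distances in $U^+$ and $S$. The letter $C$ stands for constants which do not depend on the points considered.

\subsection{An estimate for the Toda lattice}
The passage from a regular centralizer to the Toda lattice is due to Kostant (\cite{Ko79}). We meet the lattice with the opposite sign, whose relation to total positivity is studied in \cite{OC}.

Let $Z_{>0}=\{z\in Z_\circ\mid zp_0\in\B_{>0}\}$. By Lemma~\ref{lem:pairs}(3), each $z\in Z_{>0}$ has a unique factorization
\begin{equation}\label{eq:bruhat}
z=a\,\dot w_0\exp(\xi)\,b,\qquad a\in U^+,\quad\xi\in\mathfrak t(\R),\quad b\in U^+_{\ge0}.
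\end{equation}
Note that $zp_0=ap_\infty$. Put $q_i=e^{-\alpha_i(\xi)}$. Recall that $\Ad_{\dot w_0}$ exchanges $e_i$ and $-f_{i^*}$, where $\alpha_{i^*}=-w_0\alpha_i$. Both $\Ad_bA$ and $\Ad_{a^{-1}}A$ lie in $f+\mathfrak b^+$, and $\dot w_0\exp(\xi)$ carries the first to the second. Therefore, for some $H\in\mathfrak t(\R)$,
\begin{equation}\label{eq:lax}
\Ad_bA=f+H-\sum_iq_ie_i,\qquad\Ad_{a^{-1}}A=f+w_0H-\sum_iq_ie_{i^*}.
\end{equation}

By \cite[Theorem 1.2]{Ko78}, $f+\mathfrak b^+$ is equivariantly isomorphic to the product of $U^+$ and an affine slice. Hence $a$ and $b$ are polynomial functions of $(H,q)$. When $zp_0\to p_\infty$, we have $a\to1$, and \eqref{eq:lax} gives
\begin{equation}\label{eq:limit}
q\to0,\qquad H\to w_0\lambda,\qquad b\to b_\infty.
\end{equation}
Here $b_\infty\in U^+_{\ge0}$ is determined by $\Ad_{b_\infty}A=f+w_0\lambda$.

\begin{proposition}\label{prop:toda}
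An element $z\in Z_{>0}$ is determined by $\xi$. Along the curve $z\varphi_s$, the derivative of $\xi$ does not vanish. For each $\varepsilon>0$, we have
\[
|b-b'|\le\varepsilon|\xi-\xi'|
\]
for all $z,z'\in Z_{>0}$ such that $zp_0$ and $z'p_0$ are close enough to $p_\infty$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:bruhat} to $z\varphi_s\in Z_{>0}$ for $s\ge0$, and differentiate in $s$. We find that $\dot\xi$ and $\dot bb^{-1}$ are the components of $\Ad_bA$ in $\mathfrak t$ and in $\operatorname{Lie}U^+$. Thus $\dot\xi=H$ and $\dot bb^{-1}=-\sum_iq_ie_i$. Differentiating \eqref{eq:lax} now gives
\begin{equation}\label{eq:toda}
\ddot\xi=\dot H=-\sum_ie^{-\alpha_i(\xi)}h_i .
\end{equation}
By Lemma~\ref{lem:attract}(2) and \eqref{eq:limit}, $H(s)\to w_0\lambda$ as $s\to\infty$. Hence
\begin{equation}\label{eq:int}
\varpi_i\big(H(0)-w_0\lambda\big)=\int_0^\infty q_i(s)\,ds .
\end{equation}
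Since $w_0\lambda$ is dominant, this gives $\varpi_i(H(0))>0$, and so $\dot\xi\neq0$.

The function $e^{\varpi_i(\xi(s))}$ is a matrix coefficient of $\dot w_0^{-1}z\exp(sA)$. It is therefore a finite sum of polynomials times real exponentials, and $\varpi_i(\xi(s))$ is linear in $s$ up to an error $O(\log s)$. As $\dot\xi\to w_0\lambda$, we conclude that $\xi(s)=s\,w_0\lambda+O(\log s)$.

Now take $z,z'\in Z_{>0}$ and put $\zeta(s)=\xi(s)-\xi'(s)$. We have $(h_i,\zeta)=c_i\alpha_i(\zeta)$ for constants $c_i>0$. By \eqref{eq:toda},
\[
\frac12\frac{d^2}{ds^2}|\zeta|^2=|\dot\zeta|^2+\sum_ic_i\big(e^{-\alpha_i(\xi')}-e^{-\alpha_i(\xi)}\big)\alpha_i(\xi-\xi')\ge0 .
\]
So $|\zeta|^2$ is convex and is $O(\log^2s)$. It follows that $|\zeta|$ is nonincreasing, and therefore
\begin{equation}\label{eq:dq}
|q_i(s)-q_i'(s)|\le C\big(q_i(s)+q_i'(s)\big)|\zeta(0)|\qquad(s\ge0).
\end{equation}
Integrating this and using \eqref{eq:int}, we obtain at $s=0$
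\begin{equation}\label{eq:dH}
|H-H'|\le C\big(|H-w_0\lambda|+|H'-w_0\lambda|\big)|\xi-\xi'| .
\end{equation}
If $\xi=\xi'$, then $(H,q)=(H',q')$, and so $z=z'$. The estimate for $b-b'$ follows from \eqref{eq:limit}, \eqref{eq:dq} and \eqref{eq:dH}, because $b$ is a polynomial in $(H,q)$.
\end{proof}

\subsection{The transversal directions}
Define a rational map $F$ from $U^+\times S$ to $U^-$ by
\begin{equation}\label{eq:F}
b\,v(\kappa)p_0=mp_0,\qquad b\,g\,v(\kappa)p_0=mF(b,\kappa)p_0\qquad(m\in U^-).
\end{equation}
Where all $\chi_i(F)$ are nonzero, let $\overline F$ be the unique $T$-conjugate of $F$ in $S$.

For $\kappa\in\K$, the flag $v(\kappa)p_0$ is a full point of $Y(g)_{\ge0}$ lying in $\B_{>0}$. Since $b_\infty\in G_{\ge0}$, the map $F$ is regular at $(b_\infty,\kappa)$, with value in $\Uf$. Thus $\overline F$ and $\log\chi_i(F)$ are holomorphic near $\{b_\infty\}\times\K$.

\begin{lemma}\label{lem:trans}
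Let $\kappa,\kappa'\in\K$, and let $b,b'$ be close enough to $b_\infty$. If $\overline F(b,\kappa)=\overline F(b',\kappa')$, then $|\kappa-\kappa'|\le C|b-b'|$.
\end{lemma}

\begin{proof}
The centralizer of the regular element $f+w_0\lambda$ in $\operatorname{Lie}G$ has dimension $r$. It lies in $\mathfrak b^-$, because $\operatorname{ad}(f+w_0\lambda)$ maps $\mathfrak b^-$ into $\operatorname{Lie}U^-$. Since $g$ belongs to the connected group $Z_\circ$, which fixes $A$, the element $\tilde g=b_\infty gb_\infty^{-1}$ lies in $B^-$. Let $\tilde t$ be its component in $T$. For $b=b_\infty$, the equalities \eqref{eq:F} say that $m^{-1}\tilde gm=F\tilde t$.

We claim that $\overline F(b_\infty,\cdot)$ is injective on the open subset of the complex affine space $S$ where it was defined. Suppose that $\kappa,\kappa'$ give $m,F$ and $m',F'$, and that $F'=\tau F\tau^{-1}$ with $\tau\in T$. Then $m'\tau m^{-1}$ centralizes $\tilde g$ and sends $mp_0$ to $m'p_0$. Hence $v(\kappa')p_0\in Zv(\kappa)p_0$, and $\kappa=\kappa'$ by Lemma~\ref{lem:coord}(1).

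An injective holomorphic map between complex manifolds of the same dimension has invertible differential. So the map $(b,\kappa)\mapsto(b,\overline F(b,\kappa))$ is injective on the compact set $\{b_\infty\}\times\K$ and is a local isomorphism at each of its points. It is therefore a bi-Lipschitz embedding of a compact neighborhood of that set.
\end{proof}

\subsection{The local homeomorphism}
Note that $\cO=\dot w_0U^-p_0$. When $p$ and $gp$ both lie in $\cO$, we set
\[
\Lambda(p)=v_1^{-1}v_2,\qquad\text{where } p=\dot w_0v_1p_0,\quad gp=\dot w_0v_2p_0,\quad v_1,v_2\in U^-.
\]
By Lemma~\ref{lem:pairs}, $\Lambda$ is defined on $Y(g)_{\ge0}\cap\cO$, and it sends the points of type $w$ into $U^-(w)$. The element $x$ of Lemma~\ref{lem:attract}(1) is $\dot w_0\Lambda(p)^{-1}\dot w_0^{-1}$.

The following observation reduces questions on $Y(g)_{\ge0}\cap\cO$ to full points. For $K\subseteq I$, the orbit $G_Kp_\infty$ is the flag variety of $G_K$. It is stable under $B^-$, which acts on it through $B^-\cap L_K$ modulo the center of $L_K$. So $g$ and $A$ act on it as elements $g_K$ and $A_K$ which satisfy the hypotheses of Theorem A for $G_K$. Lemmas~\ref{lem:pairs}(2) and~\ref{lem:attract}(1) give:
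\begin{itemize}
\item[(R)] The points $ap_\infty\in Y(g)_{\ge0}\cap\cO$ for which $x$ has support $K$ are exactly the full points of $Y(g_K)_{\ge0}$ in $(U^+\cap G_K)p_\infty$. The element $x$ is the same for $G$ and for $G_K$.
\end{itemize}
For $K=\emptyset$, this says that $\Lambda(p)=1$ only for $p=p_\infty$.

\begin{theorem}\label{thm:local}
There are an open neighborhood $\N$ of $p_\infty$ in $Y(g)_{\ge0}$ and a number $\delta>0$ such that
\[
\Lambda\colon\N\to\{u'\in U^-_{\ge0}\mid\chi(u')<\delta\}
\]
is a homeomorphism. For each $p\in\N-\{p_\infty\}$, there is $i\in I$ with
\begin{equation}\label{eq:transversal}
\chi_i(\Lambda(p))>0\qquad\text{and}\qquad\frac{d}{ds}\Big|_{s=0}\chi_i(\Lambda(\varphi_sp))\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
We first prove injectivity and \eqref{eq:transversal} near $p_\infty$. By (R), it suffices to treat full points. Let $p=zv(\kappa)p_0$ be a full point close to $p_\infty$. By Lemma~\ref{lem:coord}(4), we have $z\in Z_{>0}$, and $zp_0$ is close to $p_\infty$. Substituting \eqref{eq:bruhat} and \eqref{eq:F} into the definition of $\Lambda$, we find
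\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda(p)&=\exp(\xi)F(b,\kappa)\exp(-\xi),\\
\log\chi_i(\Lambda(p))&=-\alpha_i(\xi)+\log\chi_i(F(b,\kappa)).
\end{split}
\end{equation}

Let $p'=z'v(\kappa')p_0$ be a second such point, and assume that $\Lambda(p)=\Lambda(p')$ or that $\kappa=\kappa'$. In either case $|\kappa-\kappa'|\le C|b-b'|$, by Lemma~\ref{lem:trans}. Hence the last terms in \eqref{eq:Lambda} for $p$ and $p'$ differ by at most $C|b-b'|$. By Proposition~\ref{prop:toda}, this is at most $C\varepsilon|\xi-\xi'|$. Taking $\varepsilon$ small, we obtain
\[
|\xi-\xi'|\le C\max_i\big|\log\chi_i(\Lambda(p))-\log\chi_i(\Lambda(p'))\big| .
\]
If $\Lambda(p)=\Lambda(p')$, this gives $\xi=\xi'$. Then $z=z'$ and $b=b'$, so $\kappa=\kappa'$ and $p=p'$. Next take $p'=\varphi_sp$, for which $\kappa'=\kappa$, and let $s\to0$. Since $\dot\xi\ne0$, we obtain \eqref{eq:transversal}.

It remains to find the image. Choose $\varepsilon'>0$ such that the above holds on the compact set $\N'=\{ap_\infty\in Y(g)_{\ge0}\mid a\in U^+_{\ge0},\ \chi(a)\le\varepsilon'\}$. Choose $\delta>0$ such that $\chi\circ\Lambda\ge\delta$ on the part of $\N'$ where $\chi(a)=\varepsilon'$. Then $\N=\{p\in\N'\mid\chi(\Lambda(p))<\delta\}$ is open in $Y(g)_{\ge0}$, and $\Lambda$ embeds it as a closed subset of $U^-_{\ge0}\cap\{\chi<\delta\}$.

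The points of type $w_0$ in $\N$ form an open subset of $\B(\R)$, since they satisfy the open conditions $p,gp\in\B_{>0}$ and $x\in U^+_{>0}$. This subset contains $g^nv(\kappa)p_0$ for $\kappa\in\K_{w_0}$ and large $n$. By invariance of domain, its image is open in the connected set $U^-_{>0}\cap\{\chi<\delta\}$. The image is also closed there, so it is the whole set. Taking closures completes the proof.
\end{proof}

\section{A proof of Theorem A}
We show that both spaces in Theorem A are cones over $\Lk$.

\subsection{Cone structures}

\begin{lemma}\label{lem:cone}
Let $M$ be $\B_{\ge0}$ or $Y(g)_{\ge0}$. The map $(p,s)\mapsto\varphi_sp$, with $\varphi_\infty p=p_\infty$, induces a homeomorphism
\[
\big((M-\cO)\times[0,\infty]\big)\big/\big((M-\cO)\times\{\infty\}\big)\longrightarrow M .
\]
\end{lemma}

\begin{proof}
The map is continuous by Lemma~\ref{lem:attract}(2), and its domain is compact. For $s>0$ and $p\in\B_{\ge0}$, the relation $\varphi_sp_0\preceq\varphi_sp$ gives $\varphi_sp\in\cO$. Hence the map is injective.

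Let $p\in M\cap\cO$ with $p\ne p_\infty$. By Lemma~\ref{lem:attract}(2), the set of $s\ge0$ with $\varphi_{-s}p\in\B_{\ge0}$ is a compact interval $[0,s_0]$. By Lemma~\ref{lem:local}, $\varphi_{-s_0}p\notin\cO$. This proves surjectivity for $M=\B_{\ge0}$.

For $M=Y(g)_{\ge0}$, it is enough to check that $\varphi_{-s}p\in M$ for $s<s_0$, since $M$ is closed. These points lie in $\B_{\ge0}\cap\cO$. By (R), we may assume that $p$ is full. The claim then follows from Lemma~\ref{lem:coord}(3), because $E$ is stable under $\varphi_{-s}$.
\end{proof}

Put $P=Y(g)_{\ge0}-\cO$ and $P_w=P\cap Y_w(g)$. Let $P_w^\circ$ be the set of points of $P$ of type $w$. By (R) and Lemma~\ref{lem:cone}, $P_e^\circ$ is empty.

\begin{proposition}\label{prop:base}
For $w\ne e$, the set $P_w$ is a closed ball of dimension $\ell(w)-1$ with interior $P_w^\circ$.
\end{proposition}

\begin{proof}
Move a point of $P$ along the flow to a point $p\in\N$. Take $i$ as in \eqref{eq:transversal}, and put $c=\chi_i(\Lambda(p))$. Near $p$, the smooth hypersurface $\chi_i\circ\Lambda=c$ of $\B(\R)$ is transversal to the flow. By Lemma~\ref{lem:cone} and Theorem~\ref{thm:local}, a neighborhood of the given point in $P$ is therefore homeomorphic to an open subset of $U^-_{\ge0}\cap\{\chi_i=c\}$. By rescaling, the latter set is homeomorphic to $\Lk\cap\{\chi_i>0\}$. Under these maps, type $v$ corresponds to the cell $U^-(v)$. Theorem~\ref{thm:hersh} now shows that $P_w$ is a compact manifold with boundary, with interior $P_w^\circ$.

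By Lemma~\ref{lem:ball}, it remains to prove that $P_w^\circ\cong\R^{\ell(w)-1}$. Let $Q$ be the set of points of type $w$ in $Y(g)_{\ge0}\cap\cO$. By Lemma~\ref{lem:cone}, $P_w^\circ$ is the space of flow lines of $Q$. By (R), we may assume that $\supp w=I$. Then Lemmas~\ref{lem:attract}(1) and~\ref{lem:coord} identify $Q$ with the open subset of $Z_\circ\times\K_w$ where $zv(\kappa)p_0\in\B_{>0}$.

Every orbit of the flow on $Z_\circ\times\K_w$ meets $Q$ in a half-line. Indeed, $Q$ is forward invariant, and $z\varphi_sv(\kappa)p_0\in\B_{>0}$ for large $s$ by Lemmas~\ref{lem:local} and~\ref{lem:attract}(2). Therefore
\[
P_w^\circ\cong\big(Z_\circ/\exp(\R A)\big)\times\K_w\cong\R^{r-1}\times\R^{\ell(w)-r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:schubert}
There is a homeomorphism from $\B_{\ge0}$ to the closed cone over $\Lk$ which sends each $X_{w,\ge0}$ to the cone over $\Lk_w$.
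\end{lemma}

\begin{proof}
By (L3), we may exchange the roles of $B^+$ and $B^-$. So we stratify $\B_{\ge0}$ by $B^-$-orbits and use the link in $U^+_{\ge0}$. Apply Lemma~\ref{lem:cone} with $\lambda=0$; the flow preserves the strata. Along a flow line $a(s)p_\infty$, the element $a^{-1}\dot a$ is the component of $\Ad_{a^{-1}}f$ in $\operatorname{Lie}U^+$. Thus
\[
\Ad_{a^{-1}}f=f-\sum_i\chi_i(a)h_i+\sum_i\frac{d\chi_i(a)}{ds}\,e_i+(\text{terms of height at least }2).
\]
This element has Killing norm zero. Hence $\chi'=\sum_i(e_i,f_i)\chi_i$ has derivative $-\frac12|\sum_i\chi_i(a)h_i|^2<0$, and it decreases from $\infty$ to $0$ along each open ray of the cone. The flow therefore identifies the base of the cone with $U^+_{\ge0}\cap\{\chi'=1\}$, which is the link up to rescaling.
\end{proof}

\subsection{Conclusion}
By Proposition~\ref{prop:base}, $P$ is a regular CW complex whose poset of cells is $W-\{e\}$ with the Bruhat order. By Theorem~\ref{thm:hersh}, the same is true of $\Lk$. So there is a homeomorphism $P\to\Lk$ which sends each $P_w$ to $\Lk_w$. Taking cones and applying Lemmas~\ref{lem:cone} and~\ref{lem:schubert}, we obtain the homeomorphism of Theorem A.

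The space $Y_w(g)_{\ge0}$ is the cone over $P_w$, so it is a regular CW complex and a closed ball of dimension $\ell(w)$. Its cells are the apex $p_\infty$ and, for $e<v\le w$, the cell $P_v^\circ$ and the open cone over it. These are the cells described in Theorem A. \qed

\section{Hessenberg varieties}
Let $h\colon\{1,\dots,n\}\to\{1,\dots,n\}$ be nondecreasing with $h(j)\ge j$. For an $n\times n$ matrix $A$, the Hessenberg variety $\Hess(A,h)$ consists of the flags $V_\bullet$ in $\C^n$ with $AV_j\subseteq V_{h(j)}$ for all $j$.

The matrices in $SL_n$ whose $(i,j)$-entry vanishes for $i>h(j)$ form a closed irreducible set stable under $B^+\times B^+$. This set is the closure of $B^+\dot w_hB^+$ for a permutation $w_h$ of length $\sum_j(h(j)-j)$. Thus $\Hess(g,h)=Y_{w_h}(g)$ for $g\in SL_n$.

A regular matrix with real eigenvalues is conjugate to
\[
A=f+\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad\lambda_1\le\dots\le\lambda_n .
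\]
Choose $c>-\lambda_1$, and let $g$ be the positive multiple of $A+c$ with determinant $1$. Then $\Hess(A,h)=Y_{w_h}(g)$, and Theorem A applies to $g$ and the traceless part of $A$.

\begin{corollary}\label{cor:hess}
For every $h$, the subset $Y_{w_h}(g)_{\ge0}$ of $\Hess(A,h)$ is a regular CW complex homeomorphic to a closed ball of dimension $\sum_j(h(j)-j)$. For $A=f$ and $h=(2,3,\dots,n,n)$, it is the totally nonnegative part of the Peterson variety in the sense of Rietsch.
\end{corollary}

\begin{proof}
Only the last claim needs a proof. Rietsch's space is $\Hess(f,h)\cap\B_{\ge0}$, which contains $Y_{w_h}(g)_{\ge0}$. By \cite{AZ}, the flags $zp_0$ with $z\in U^-_{>0}$ a Toeplitz matrix are dense in it. Each of them satisfies $zp_0\preceq zgp_0=gzp_0$, and $Y_{w_h}(g)_{\ge0}$ is closed.
\end{proof}

The next example shows what goes wrong for larger $h$ if one simply intersects with $\B_{\ge0}$.

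\begin{example}\label{ex:naive}
Let $n=4$ and $h=(3,4,4,4)$, so that $\Hess(f,h)$ is defined by $fV_1\subseteq V_3$. For $a,b,c>0$ with $ac>b$, put
\[
V_1=\langle(0,1,a,b)\rangle,\qquad V_2=V_1+\langle(0,0,1,c)\rangle .
\]
The flags with $V_3=V_2+\langle(0,0,0,1)\rangle$ form a Richardson cell $R$ of $\B_{\ge0}$. The flags with $V_3=V_2+\langle(1,0,0,d)\rangle$ and $d>0$ form another one, $R'$. We have $R\subseteq\Hess(f,h)$, whereas $R'\cap\Hess(f,h)$ is given by $a=c$. Letting $d\to\infty$, we see that the closure of $R'\cap\Hess(f,h)$ meets $R$ in the proper nonempty subset $a=c$.
\end{example}

The rational cohomology of a regular nilpotent Hessenberg variety is the Weyl group invariant part of that of the regular semisimple one (see \cite{AHHM} for type A). Our two theorems give a counterpart of this for nonnegative parts, in every Lie type.

\begin{corollary}\label{cor:quot}
Let $g$ and $t$ be as in Theorems A and B, respectively. There is an action of $W$ on $Y_w(t)_{\ge0}$ which permutes the cells by left multiplication of cosets, and $Y_w(t)_{\ge0}/W$ is homeomorphic to $Y_w(g)_{\ge0}$.
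\end{corollary}

\begin{proof}
Identify $Y_w(t)_{\ge0}$ with the order complex of the poset of pairs $(\pi W_{\supp v},v)$, on which $W$ acts. A chain in this poset is determined by a chain $v_0<\dots<v_k$ in $[e,w]$ together with a coset of $W_{\supp v_0}$. So the quotient is the order complex of $[e,w]$. This is the cone over $\Lk_w$, which is homeomorphic to $Y_w(g)_{\ge0}$ by Section~7.
\end{proof}

\end{document}
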